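\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\sgn}{\operatorname{sign}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title[Nodal source-type solutions of the thin film equation]{Sign changing source-type solutions of the thin film equation and the heteroclinic exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the radial, compactly supported source-type solutions with zero contact angle of $u_t+\nabla\cdot(|u|^n\nabla\Delta u)=0$, in any dimension. There is an exponent $n_h\in(3/2,2)$ such that, for $0<n<n_h$, exactly one solution with $k$ nodes exists, up to scaling and sign, for each $k=0,1,\dots,\infty$, while for $n\ge n_h$ no solution changes sign. At $n_h$ the unique limit cycle which governs the oscillations at the interface disappears in a heteroclinic bifurcation, as conjectured by Evans, Galaktionov and King. The proof combines a shooting method with an invariant cone for the linearized equation.
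\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{S:Intro}

The subject of this paper is the thin film equation
\begin{equation}\label{TFE}
u_t+\nabla\cdot\big(|u|^n\,\nabla\Delta u\big)=0
\end{equation}
on $\R^N$, $N\ge1$, with no sign condition on $u$. Its mass preserving self-similar solutions, or \emph{source-type solutions}, have the form $u=t^{-N\beta}\,U(\xi)$, where $\xi=x\,t^{-\beta}$, $\beta=1/(4+nN)$, and
\begin{equation}\label{prof}
|U|^n\,\nabla\Delta U=\beta\,\xi\,U\;.
\end{equation}
By a \emph{profile} we mean a radial function $U\in C^1(\R^N)$ with $U(0)=1$ which vanishes outside an open ball, is of class $C^2$ and has only simple zeros in this ball, and is a smooth solution of \eqref{prof} where $U\ne0$. The zeros may accumulate at the boundary of the ball, which is called the interface. The condition $U(0)=1$ is only a normalization, because \eqref{prof} is invariant under $U\mapsto\pm\ell^{4/n}U(\cdot/\ell)$. We assume throughout that
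\[
0<n<2\;.
\]
For $n\ge2$ the function $g(s):=|s|^{-n}s$ is not integrable at $0$, and a profile cannot change sign.

Let us write $U(\xi)=F(r)$ with $r=\frac34\,\beta^{1/3}|\xi|^{4/3}$, and set
\[
c=\frac{3N}4\;,\quad\nu=c-\frac12\;,\quad\mu=\frac3n\;,\quad Q=F''+\frac\nu r\,F'\;.
\]
Then $\Delta U=(4\beta/3)^{1/2}\,r^{1/2}Q$, and \eqref{prof} becomes
\begin{equation}\label{ode}
F'''+\frac cr\,F''-\frac\nu{2r^2}\,F'=g(F)\;,
\end{equation}
or equivalently
\begin{equation}\label{sys}
(r^\nu F')'=r^\nu Q\;,\quad(r^{1/2}Q)'=r^{1/2}g(F)\;.
\end{equation}
We denote by $F_\lambda$ the solution such that
\begin{equation}\label{ivp}
F(0)=1\;,\quad F'(0)=0\;,\quad\lim_{r\to0}r^{1/2}Q(r)=-\lambda\;.
\end{equation}
Near an interface $r=R$, equation \eqref{ode} formally reduces, in the variable $s=R-r$, to the travelling wave equation
\begin{equation}\label{tw}
f'''=-g(f)\;.
\end{equation}
If $f(s)=s^\mu\varphi(\log s)$, the \emph{oscillatory component} $\varphi$ solves
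\begin{equation}\label{osc}
\varphi'''+3(\mu-1)\,\varphi''+(3\mu^2-6\mu+2)\,\varphi'+\mu(\mu-1)(\mu-2)\,\varphi+g(\varphi)=0\;.
\end{equation}
For $n>3/2$ this equation has the equilibria $\pm\varphi_0$, where $\varphi_0^{-n}=\mu(\mu-1)(2-\mu)$.

\medskip
The plan of the paper is the following. Section~\ref{S:Prop} contains the elementary properties of \eqref{ode}. In Section~\ref{S:Interface} we prove that there is an exponent $n_h\in(3/2,2)$ such that \eqref{osc} has a sign changing periodic solution if and only if $n<n_h$. This solution is unique and stable, and it gives way to a heteroclinic orbit at $n=n_h$: see Theorem~\ref{Cycle}. In Section~\ref{S:Support} we describe how the number of nodes of $F_\lambda$ changes with $\lambda$, and we show that solutions with infinitely many nodes have compact support. Section~\ref{S:Cone} is devoted to a change of coordinates which reduces the linearized equation to a Riccati equation with an invariant cone. Our main result, Theorem~\ref{Main}, is stated and proved in Section~\ref{S:Main}. It says that, in every dimension, for $n<n_h$ there is exactly one profile with $k$ nodes for each $k=0,1,\dots,\infty$, and that for $n\ge n_h$ the only profile is the nonnegative one. Some further properties are given in Section~\ref{S:Qual}, and the initial value problem is treated in the Appendix.

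\medskip
The theory of nonnegative solutions of \eqref{TFE} goes back to \cite{BF}. For $0<n<3$ there is exactly one nonnegative profile. This was proved in \cite{BPW} for $N=1$ and in \cite{FB} for $N\ge2$, and we shall use it. Evans, Galaktionov and King \cite{EGK} argued that the Cauchy problem for \eqref{TFE} should instead be governed by a profile with infinitely many nodes, as it is for $n=0$. They introduced \eqref{osc} and obtained partial results on its periodic solutions. On the basis of numerical computations, they conjectured that a unique stable limit cycle persists up to a heteroclinic bifurcation at $n_h\approx1.76$. The upper bound $9/(3+\sqrt3)$ for the range of existence is in \cite{GH}. The justification of the bifurcation is listed as an open problem in \cite[Section~3.1]{EG}.

For $N=1$, the existence and uniqueness of the infinitely oscillating profile are known when $0<n\le1$. They follow from the work of Bernis and McLeod \cite{BM} if $n<1$, and from an algebraic construction if $n=1$: see \cite{EGK}. For $1<n<n_h$, existence is stated as an open problem in \cite[Section~2.1]{G}, and so is uniqueness in \cite{GH}. Numerical evidence that profiles do not change sign for $n\ge n_h$ is given in \cite{G}. Sequences of solutions with finitely many nodes which approach an infinitely oscillating one are discussed in \cite{BW,GH,EG}. The difficulty for $n>1$ is that $g$ is singular and not monotone, so that the solutions of \eqref{ode} are no longer ordered.

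We sort the shooting parameters into open sets $A_k$ and sets $I_k$ of compactly supported solutions, according to the number of nodes. This scheme is used for second order quasilinear equations in \cite{CGY,DGM}, where the number of nodes changes by at most one at a time. Here it changes by two, and only when $n<n_h$. The uniqueness of $n_h$ comes from the sign of a Melnikov type integral. Our main tool for the uniqueness of the profiles is the cone of Section~\ref{S:Cone}, which replaces the missing comparison principle.

\medskip
Let us fix some terminology. Solutions of the above equations are $C^2$ functions whose second derivative is locally absolutely continuous, and $g(0)=0$. A \emph{node} is a simple zero, and a \emph{hump} is a maximal interval on which a solution does not vanish. The function $F_\lambda$ is continued as long as its zeros are simple. Since $g$ is odd, we may assume that any given hump is positive. We write
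\[
p=|F'|\;,\quad P=(3-n)\,F'^2-3\,FF''\;,\quad\theta=\frac{3-2n}{3-n}=\frac{\mu-2}{\mu-1}\;,
\]
and we use the same letter $P$ for solutions of \eqref{tw}. Notice that $2+\theta>0$ and $\nu\ge1/4$. The letter $\kappa$ stands for various positive constants.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Properties of the solutions}\label{S:Prop}

If $F$ solves \eqref{ode}, then $f(s)=F(z+\ell s)/A$ solves
\begin{equation}\label{resc}
f'''+\frac{c\,\varepsilon}{1+\varepsilon s}\,f''-\frac{\nu\,\varepsilon^2}{2(1+\varepsilon s)^2}\,f'=\omega\,g(f)\;,\qquad\varepsilon=\frac\ell z\;,\quad\omega=\frac{\ell^3}{|A|^n}\;.
\end{equation}
To a node $z$ we attach the numbers
\begin{equation}\label{node}
\ell=p(z)^{1/(\mu-1)}\;,\quad\varepsilon=\frac\ell z\;,\quad q=-\,\sgn\big(F'(z)\big)\,\frac{F''(z)}{p(z)^\theta}\;.
\end{equation}
With this $\ell$ and $A=\pm\ell^\mu$, we get $\omega=1$ and $(f,f',f'')(0)=(0,1,-q)$. Continuous and differentiable dependence of the solutions on the data and on the parameters is proved in Proposition~\ref{IVP}, and will be used freely.

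The next lemma also holds, with the same proof, for \eqref{resc} with $\varepsilon=0$ and $\omega=1$. In that case $Q=f''$ and the weights in \eqref{sys} are replaced by $1$.

\begin{lemma}\label{Tri}
Consider a positive hump which starts at a node $z$, or the first hump of $F_\lambda$, for which $z=0$. Exactly one of the following holds.
\begin{itemize}
\item[$(i)$] The hump \emph{escapes}: $F'>0$ and $Q>0$ at some point, and hence at all later points.
\item[$(ii)$] The hump \emph{crosses}: it ends at a node $z^+$.
\item[$(iii)$] The hump \emph{touches down}: it ends at a finite $z^+$ where $F$ and $F'$ tend to $0$. In this case $Q\ge\kappa$ near $z^+$.
\end{itemize}
Properties $(i)$ and $(ii)$ persist under small perturbations. In cases $(ii)$ and $(iii)$ there is $r_M\in[z,z^+)$ such that $F'>0$ on $[z,r_M)$ and $F'<0$ on $(r_M,z^+)$. Moreover $Q$ and $F''$ are negative on $[z,r_M+\kappa]\setminus\{0\}$.
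\end{lemma}

\begin{proof}
The function $r^{1/2}Q$ increases along the hump. By \eqref{sys}, the hump escapes as soon as $F'\ge0$ and $Q\ge0$ at one point. In particular the first hump escapes if $\lambda\le0$.

Assume that the hump is unbounded and does not escape. If $Q$ becomes positive, so does $F'$ by \eqref{sys}. Hence $Q<0$, the integral $\int^\infty r^{1/2}g(F)\,dr$ is finite, and $F$ is eventually monotone. If $F$ increases, then $\kappa\le F\le r/\kappa$, so that $g(F)\ge\kappa/r$, a contradiction. If $F$ decreases, then for large $r$ we get from \eqref{sys}
\[
F(r)\ge\int_r^{r+1}p\;\ge\kappa\int_{r-2}^{r-1}|Q|\;\ge\kappa\int_{r-1}^rg(F)\;.
\]
For $n<1$ this gives $F^n\ge\kappa$. Thus $g(F)\ge\kappa$ whatever the value of $n$, again a contradiction.

A hump which does not escape therefore ends at a finite $z^+$. It satisfies $Q<0$ wherever $F'\ge0$, which gives the assertions on $r_M$ when $z>0$. For the first hump they follow from \eqref{origin}, with $r_M=0$. Near $z^+$ the function $r^\nu F'$ is negative and its derivative is bounded below, so it has a limit. If this limit is $0$, then $Q$ must become positive. The persistence of $(i)$ and $(ii)$ follows from continuous dependence.
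\end{proof}

\begin{lemma}\label{Basic}
\begin{itemize}
\item[$(i)$] The energy $E=\frac12F'^2-FQ$ satisfies $(r^{1/2}E)'\le-r^{1/2}|F|^{2-n}$. In particular $p$ decreases from each node to the next.
\item[$(ii)$] If $n\le1$ and $\lambda<\tilde\lambda$, then $w=F_\lambda-F_{\tilde\lambda}$ satisfies
\[
r^{1/2}\big(w''+\tfrac\nu r\,w'\big)\ge\tilde\lambda-\lambda\;,\quad c\,w'\ge(\tilde\lambda-\lambda)\,r^{1/2}\;,\quad w>0
\]
for $r>0$, as long as both solutions are defined.
\end{itemize}
\end{lemma}

\begin{proof}
We have $(r^{1/2}E)'=-r^{1/2}\big(|F|^{2-n}+(\nu-\frac14)F'^2/r\big)$, which gives $(i)$. In $(ii)$, $w$ is positive near $0$ and $g$ is nondecreasing, so it is enough to integrate \eqref{sys}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The limit cycle and the heteroclinic exponent}\label{S:Interface}

\begin{thm}\label{Cycle}
There is an exponent $n_h\in\big(\frac32,\frac9{3+\sqrt3}\big]$ with the following properties.
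\begin{itemize}
\item[$(i)$] If $0<n<n_h$, equation \eqref{osc} has a sign changing periodic solution $\varphi_*$, which is unique up to translation. It is hyperbolic and orbitally asymptotically stable, and its period tends to $\infty$ as $n\uparrow n_h$.
\item[$(ii)$] If $n_h\le n<2$, there is no sign changing periodic solution.
\item[$(iii)$] There is an orbit from $\varphi_0$ to $-\varphi_0$ with exactly one zero if and only if $n=n_h$.
\end{itemize}
\end{thm}

The proof relies on three lemmas. Let $f_q$ be the solution of \eqref{tw} with $(f,f',f'')(0)=(0,1,q)$. Solutions of \eqref{tw} are preserved by the scaling $f\mapsto\ell^\mu f(\cdot/\ell)$, and they satisfy
\begin{equation}\label{en}
(f'^2-2ff'')'=2\,|f|^{2-n}\;.
\end{equation}
Where $f$ is positive and monotone, we regard $v=\frac12f'^2$ as a function of the level $\eta=f$. Then $v_\eta=f''$ and, with $a=1-n/3$,
\begin{equation}\label{v}
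v_{\eta\eta}=-\,\sgn(f')\,\frac{g(\eta)}{\sqrt{2v}}\;,\quad P=6a\,v-3\eta\,v_\eta\;,\quad P_{\eta\eta}=-\,\frac{v_{\eta\eta}}{2v}\,P\;.
\end{equation}
For $f'>0$, the right hand side of the first equation increases with $v$. This gives the following \emph{comparison principle}. Let $v$ be a solution, and let $\tilde v_{\eta\eta}\ge-g(\eta)/\sqrt{2\tilde v}$, $\tilde v(0)=v(0)>0$ and $\tilde v_\eta(0)\ge v_\eta(0)$. Then $\tilde v_\eta-v_\eta$ is nondecreasing as long as both functions are positive.

\begin{lemma}\label{Sep}
Let $3/2<n<2$.
\begin{itemize}
\item[$(i)$] There is $q^*>0$ such that $f_q$ has a critical point in $(0,\infty)$ if and only if $q<q^*$. For $q\ge q^*$ we have $f_q''>q-q^*$. The function $f_+:=f_{q^*}$ satisfies $0<P\le3-n$, and $f_+\sim\varphi_0s^\mu$ as $s\to\infty$.
\item[$(ii)$] There is a solution $f_-$, positive on an interval $(0,s_-)$, such that $P>0$, $f_-(s_-)=0$, $f_-'(s_-)=-1$, and $f_-\sim\varphi_0s^\mu$ as $s\to0$.
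\end{itemize}
Both asymptotic formulas may be differentiated twice.
\end{lemma}

\begin{proof}
Here $1/3<a<1/2$. For $f'>0$, the Emden--Fowler substitution $v=\eta^{2a}w(\tau)$, $\tau=\log\eta$, gives $P=-3\eta^{2a}w'$ and
\[
w''+(4a-1)\,w'=2a(1-2a)\,w-(2w)^{-1/2}\;.
\]
The right hand side is increasing and vanishes at one point $w_0$, which corresponds to $f=\varphi_0s^\mu$. Hence $w_0$ is a saddle, with exponents
\begin{equation}\label{exps}
\gamma_+>0\quad\text{and}\quad\gamma_-=1-4a-\gamma_+\;.
\end{equation}

Take the branch of the stable manifold on which $w>w_0$. It is defined for all $\tau$, with $w'<0$, because $e^{(4a-1)\tau}w'$ increases where $w>w_0$. The corresponding $v$ is positive and concave on $(0,\infty)$, so $v_\eta>0$, and $v_\eta\to0$ at infinity. By \eqref{v}, $P$ is positive and convex, and $P=o(\eta)$. Thus $P$ is nonincreasing, and $6av\ge P$ shows that $v(0^+)>0$. Then $v_\eta(0^+)$ is finite. We rescale so that $v(0)=1/2$ and we set $q^*=v_\eta(0)$. The comparison principle completes the proof of $(i)$.

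On the branch of the unstable manifold where $w<w_0$, we have $w'<0$, and $w$ reaches $0$ at a finite $\tau$. The corresponding $f$ has a maximum, after which it is concave and reaches a simple zero. A rescaling gives $(ii)$.
\end{proof}

For $n\le3/2$ we set $q^*=\infty$, since every $f_q$ has a critical point. Indeed, otherwise $f_q''>0$, so that $s\le f_q\le s+qs^2/2$ and $\int_0^\infty f_q^{1-n}\,ds\le q$, which is impossible.

For $q<q^*$, let $s(q)$ be the first positive zero of $f_q$, and set
\[
K(q)=-f_q'\big(s(q)\big)\;,\quad T(q)=-f_q''\big(s(q)\big)\,K(q)^{-\theta}>0\;.
\]
By \eqref{en} we have $K>1$. Beyond $s(q)$, the function $f_q$ is a rescaled translate of $-f_{T(q)}$.

\begin{lemma}\label{Return}
\begin{itemize}
\item[$(i)$] We have $T'=-K^{-2-\theta}\in(-1,0)$, and $T$ maps $(-\infty,q^*)$ onto an interval $(q_*,\infty)$. It has a fixed point $\bar q$, necessarily unique, if and only if $q_*<q^*$.
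\item[$(ii)$] Let $f'''=g(f)$ and $(f,f',f'')(0)=(0,1,-q)$. The hump starting at $0$ escapes if $q<q_*$ and touches down if $q=q_*$. It crosses if $q>q_*$, and then the value of $q$ at its end is $T^{-1}(q)$.
\end{itemize}
\end{lemma}

\begin{proof}
On the section $f=0$ we use the coordinates $p=|f'|$ and $q=\sgn(f')f''p^{-\theta}$. By scaling, the return map is $(p,q)\mapsto(K(q)\,p,T(q))$. The vector field of \eqref{tw} is divergence free, so the return map preserves the flux $|f'|\,df'\,df''=p^{1+\theta}dp\,dq$. To be precise, one applies this to the section $f=\eta>0$ and lets $\eta\to0$. Hence $K^{2+\theta}|T'|=1$. As $q\to-\infty$, the function $|q|\,f_q(s/|q|)$ converges to $s-s^2/2$, so $T(q)\sim|q|$. This proves $(i)$.

Reversing $s$, we see that the hump in $(ii)$ crosses exactly when $q$ lies in the range of $T$. For $q=q_*$ it neither crosses nor escapes, since escaping is an open property. It remains to show that a hump which touches down is unique up to scaling. Rescale two such humps so that they have the same maximum $M$, with second derivatives $-A_1$ and $-A_2$ there. On the side of the touchdown, $v_1$ and $v_2$ solve $v_{\eta\eta}=-g/\sqrt{2v}$. If $A_1<A_2$, then $v_2-v_1$ is convex as long as it is positive, so $v_2-v_1\ge(A_2-A_1)(M-\eta)$. This contradicts $v_1(0)=v_2(0)=0$.
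\end{proof}

In particular $f_-''(s_-)=-q_*$ when $n>3/2$.

\begin{lemma}\label{Melnikov}
The function $n\mapsto q^*-q_*$ is of class $C^1$ on $(3/2,2)$, and its derivative is negative at each of its zeros.
\end{lemma}

\begin{proof}
By the stable manifold theorem with parameters, $w$ and $w'$ are $C^1$ functions of $n$ on both branches used in Lemma~\ref{Sep}, and their derivatives with respect to $n$ remain bounded near the saddle. The normalization of the slope only translates $\tau$ by a $C^1$ function of $n$. Hence $q^*$ and $q_*$ are $C^1$.

Let $f=f_\pm$, translated so that its simple zero does not depend on $n$, and let $h=\partial_nf$. Then $h'''=-g'(f)\,h+g(f)\log f$, while a direct computation gives $P'''=g'(f)\,P$. Set
\begin{align*}
\mathcal W&=Ph''-P'h'+P''h=P\,\partial_nv_\eta-P_\eta\,\partial_nv\;,\\
G&=f'^2f''-2ff''^2+ff'f'''=\tfrac23\,(v_\eta P-vP_\eta)\;,
\end{align*}
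where $\partial_nv$ is taken at fixed $\eta$. We have
\[
\mathcal W'=P\,g(f)\log f\;,\quad G'=-P\,g(f)\;.
\]
At the simple zero, $G=f''$ and $\mathcal W=(3-n)\,\partial_nf''$. At the other end, both functions are $O(\eta^{4a-1+\gamma}|\log\eta|)$, with $\gamma=\gamma_-$ and $\eta\to\infty$ for $f_+$, and with $\gamma=\gamma_+$ and $\eta\to0$ for $f_-$. They tend to $0$ by \eqref{exps}. Let $\mathfrak m_\pm$ be the image of the positive measure $P\,g(f_\pm)\,ds$ under $f_\pm$. We have shown that $\mathfrak m_+$ has mass $q^*$, that $\mathfrak m_-$ has mass $q_*$, and that
\begin{equation}\label{mel}
(3-n)\,\frac d{dn}(q^*-q_*)=\int\log\eta\;d(\mathfrak m_--\mathfrak m_+)\;.
\end{equation}

Along $f_+$ we have $P\le3-n$ and $f'\ge1$. Hence $d\mathfrak m_+\le(3-n)\,g(\eta)\,d\eta$.

Let $M$ be the maximum of $f_-$ and $-A$ its second derivative there. By \eqref{v}, $v$ is concave on the increasing side and convex on the decreasing side. Thus $v\le A(M-\eta)$ on the first and $v\ge A(M-\eta)$ on the second, and $\int f_-^{2-n}\,ds$ is larger on the first. By \eqref{en} this means $2MA\ge1-2MA$, so that
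\[
P|_{\eta=M}=3MA\ge\frac34\ge\frac{3-n}2\;.
\]
On the decreasing side $P$ is concave and $v$ is convex, with $P=3-n$ and $2v=1$ at $\eta=0$. Therefore
\[
P\ge(3-n)\Big(1-\frac\eta{2M}\Big)\ge(3-n)\sqrt{1-\frac\eta M}\ge(3-n)\,|f_-'|\;.
\]
It follows that $\mathfrak m_-\ge\mathfrak m_+$ on $(0,M]$, while $\mathfrak m_-=0$ and $\mathfrak m_+>0$ on $(M,\infty)$. If $q^*=q_*$, we may replace $\log\eta$ by $\log(\eta/M)$ in \eqref{mel}, and the integral is negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Cycle}]
Let $\varphi$ be a sign changing periodic solution and $f=s^\mu\varphi(\log s)$. Since $\mu>1$, \eqref{en} shows that $f'^2-2ff''>0$, so all zeros of $f$ are simple. The values of $\sgn(f')f''|f'|^{-\theta}$ at these zeros form a periodic orbit of $T$. As $|T'|<1$, they are all equal to $\bar q$.

Conversely, assume that $\bar q$ exists and define $\tau_*>0$ by $e^{(\mu-1)\tau_*}=K(\bar q)$. Continue $f_{\bar q}$ backwards and put the origin at the accumulation point of its zeros. This gives a solution of \eqref{osc} with $\varphi_*(\tau+\tau_*)=-\varphi_*(\tau)$. Scalings and the change of sign of $f$ are translations of $\varphi_*$. Hence a sign changing periodic solution exists if and only if $q_*<q^*$, and it is then unique. On the section $\varphi=0$, in the coordinates $q$ and $d=s\,p^{-1/(\mu-1)}$, the return map of \eqref{osc} is
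\[
(q,d)\mapsto\big(T(q),\,(d+s(q))\,K(q)^{-1/(\mu-1)}\big)\;.
\]
Its eigenvalues at the fixed point are $T'(\bar q)$ and $e^{-\tau_*}$, which proves hyperbolicity and stability.

For $n\le3/2$ we have $q_*<q^*=\infty$. For $n=3/2$ there is $q$ with $T(q)<q$. This persists for $n$ close to $3/2$, and then $q_*<q^*$. On the other hand, multiplying \eqref{osc} by $\varphi'$ and integrating over a period gives $\int\varphi''^2=(3\mu^2-6\mu+2)\int\varphi'^2$. As in \cite{GH}, this excludes nonconstant periodic solutions for $n=9/(3+\sqrt3)$, so $q^*\le q_*$ there. By Lemma~\ref{Melnikov}, the function $q^*-q_*$ has exactly one zero $n_h$ in $(3/2,2)$, and
\begin{equation}\label{sign}
\sgn(q^*-q_*)=\sgn(n_h-n)\quad\text{for all }n\in(0,2)\;.
\end{equation}

As $n\uparrow n_h$, the number $\bar q\in(q_*,q^*)$ tends to $q^*(n_h)$, and $K(\bar q)^2=1+2\int_0^{s(\bar q)}f_{\bar q}^{2-n}\,ds\to\infty$. Hence $\tau_*\to\infty$. Finally, an orbit as in $(iii)$ consists, up to scaling, of $f_-$ followed by a translate of $-f_{q_*}$. By Lemma~\ref{Sep} it tends to $-\varphi_0$ if and only if $q_*=q^*$.
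\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Changes in the number of nodes and compact support}\label{S:Support}

We return to \eqref{ode}. The numbers $\ell$, $\varepsilon$ and $q$ attached to a node are those of \eqref{node}. They are preserved by the rescalings with $\omega=1$, except that $\ell$ is measured in the new unit of length.

\begin{lemma}\label{Near}
\begin{itemize}
\item[$(i)$] At the end of a hump which crosses, $q<q^*$.
\item[$(ii)$] Consider crossing positive humps of solutions of \eqref{ode}, or of \eqref{resc} with $\omega=1$, whose data and parameters converge to those of a hump which touches down. Then, at their ends,
\[
p\to0\;,\quad\varepsilon\to0\;,\quad\liminf Q>0\;,\quad q\to q^*\;.
\]
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ On the decreasing part of a positive hump, $F'''<g(F)$ wherever $F''\ge0$. Hence $\tilde v=\frac12F'^2$, as a function of $\eta=F$, satisfies $\tilde v_{\eta\eta}\ge-g/\sqrt{2\tilde v}$ there. If $q\ge q^*$, comparison with a rescaling of $f_+$ shows that $F''$ stays positive on the whole decreasing part. This contradicts Lemma~\ref{Tri}.

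$(ii)$ We use the notation of \eqref{ode}. Let $F$ be the limiting solution and $z^+$ its point of touchdown, and let $z_j^+$ be the end of the hump of $F_j$. Given $\delta>0$, choose $r_1\in(z^+-\delta,z^+)$ with $-\delta<F'(r_1)<0$ and $Q(r_1)>2\kappa$, where $\kappa$ does not depend on $\delta$. For large $j$, the bound $F_j''\ge Q_j\ge\kappa$ holds after $r_1$ on an interval of fixed length, or until $z_j^+$. Since $F_j'<0$ up to $z_j^+$, we get $0<z_j^+-r_1\le\delta/\kappa$ and $p_j(z_j^+)<\delta$ if $\delta$ is small. This gives $z_j^+\to z^+$ and the first three assertions, and also $q_j>0$.

The functions $\ell_j^{-\mu}F_j(z_j^+-\ell_js)$ are increasing on intervals which exhaust $(0,\infty)$. If a subsequence of $q_j$ converged to some $q<q^*$, they would converge to $f_q$ on $[0,s(q)]$, which is impossible. Together with $(i)$, this shows that $q_j\to q^*$.
\end{proof}

\begin{lemma}\label{Jump}
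Let $n<n_h$. Consider a sequence of nodes of solutions of \eqref{ode} such that either $q_j\to q^*<\infty$ and $\varepsilon_j\to0$, or $q_j\to\infty$ and $\varepsilon_j$ is bounded. Then, for large $j$, the next hump crosses and the one after it escapes.
\end{lemma}

\begin{proof}
In the first case we have $q_*<\bar q<q^*$ by \eqref{sign}, and $|T'|<1$ gives
\[
T(q_*)-\bar q<\bar q-q_*<q^*-\bar q\;.
\]
Thus $T^{-1}(q^*)<q_*$. The claim holds for the limiting equation by Lemma~\ref{Return}$(ii)$, and hence for large $j$.

In the second case we use \eqref{resc} with the length $\ell_j/q_j$ and the amplitude $\pm\ell_j^\mu/q_j$. The parameters are $\varepsilon_j/q_j\to0$ and $\omega=q_j^{n-3}\to0$. The solutions converge on $[0,3]$ to $s-s^2/2$, which is negative at $s=3$ together with its first two derivatives.
\end{proof}

We denote by $z_1<z_2<\cdots$ the nodes of $F_\lambda$, and by $p_k,\ell_k,\varepsilon_k,q_k$ the numbers attached to $z_k$.

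\begin{prop}\label{Support}
Let $n<n_h$ and assume that $F_\lambda$ has infinitely many nodes. Then $q_k\to\bar q$, the nodes converge to some $R<\infty$, and $F_\lambda$ and $F'_\lambda$ tend to $0$ at $R$. Moreover there is $\tau_0\in\R$ such that
\begin{equation}\label{asym}
F_\lambda(r)=(R-r)^{\mu}\,\big[\varphi_*\big(\log(R-r)+\tau_0\big)+o(1)\big]\quad\text{as }r\uparrow R\;.
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{Basic}, $\ell_k$ and $\varepsilon_k$ decrease. The $q_k$ are positive by Lemma~\ref{Tri} and bounded by Lemma~\ref{Jump}. By compactness of the rescaled data, $z_{k+1}-z_k\ge\kappa\,\ell_k$, that is, $z_{k+1}\ge(1+\kappa\,\varepsilon_k)\,z_k$. Since $\varepsilon_k\le\ell_1/z_k$, it follows that $\varepsilon_k\to0$.

Let $\Omega$ be the compact set of the limit points of $q_k$. It contains no $q<q_*$, by Lemma~\ref{Return}$(ii)$. It does not contain $q_*$ either, by Lemmas~\ref{Near} and~\ref{Jump}. Hence $\Omega\subset(q_*,\infty)$ and $T^{-1}(\Omega)\subset\Omega$. The map $T^{-1}$ strictly increases the distance to $\bar q$ of any other point, so $\Omega=\{\bar q\}$.

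The rescaled humps therefore converge in $C^2$ to a hump of the solution $s^\mu\varphi_*(\log s)$ of \eqref{tw}, with $s$ reversed. In particular $\ell_{k+1}/\ell_k\to e^{-\tau_*}<1$ and $(z_{k+1}-z_k)/\ell_k$ converges. Thus $R<\infty$, and $F_\lambda,F_\lambda'\to0$.

By differentiable dependence, $q_k=T(q_{k+1})+O(\ell_k)$. Since $|T'(\bar q)|<1$, iteration gives $q_k-\bar q=O(\ell_k)$, and then $\ell_{k+1}/\ell_k=e^{-\tau_*}+O(\ell_k)$. Hence $e^{k\tau_*}\ell_k$ and $e^{k\tau_*}(R-z_k)$ have positive limits. This determines the phase $\tau_0$ and proves \eqref{asym}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A change of coordinates and an invariant cone for the linearized equation}\label{S:Cone}

In this section $1<n<2$, so that $g$ is decreasing on $(0,\infty)$. We first need some information on the shape of the humps. Set
\[
m=c+\frac32\;,\quad S=F''-\frac{F'}{2r}=Q-\frac cr\,F'\;,\quad Z=g(F)-\frac mr\,S\;.
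\]
Equation \eqref{ode} gives
\begin{equation}\label{SZ}
(r^{\nu+1}S)'=r^{\nu+1}g(F)\;,\quad(r^mZ)'=r^mg'(F)\,F'\;,\quad F'''=g(F)-\frac cr\,S-\frac{F'}{4r^2}\;.
\end{equation}
We call a node $z$ \emph{admissible} if, with the sign of $F$ chosen so that $F'(z)<0$, there is $r_0\in(0,z)$ such that $F'<0$ on $[r_0,z]$ and $F''(r_0)<0<Z(r_0)$. By \eqref{SZ} we then have $Z>0$ on $[r_0,z)$. Admissibility is an open condition on $(z,F'(z),F''(z))$.

\begin{lemma}\label{Shape}
On a positive hump which crosses, $Z>0$ on $(r_M,z^+)$ and $F'''>0$. The function $\rho=(F'^2-2FF'')^{1/2}$ is well defined, positive and decreasing, and $P>0$. The node $z^+$ is admissible.
\end{lemma}

\begin{proof}
The function $r^mZ$ increases on $(r_M,z^+)$. It is positive at $r_M$ if $r_M>0$, and it tends to $0$ at the origin for the first hump. Hence $Z>0$ and $z^+$ is admissible. The inequality $F'''>0$ follows from \eqref{SZ} on $(r_M,z^+)$ and from \eqref{ode} on $(z,r_M]$. As $(F'^2-2FF'')'=-2FF'''$, the assertions on $\rho$ follow. Notice that
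\begin{equation}\label{Prho}
P=\tfrac32\,\rho^2+\big(\tfrac32-n\big)\,p^2\;.
\end{equation}

We have $P>0$ at $z^+$ and wherever $F''\le0$. If $P\le0$ somewhere, then $FF''/F'^2$ has an interior maximum at a point where $F'<0<F''$ and $P\le0$. Its derivative is $G/F'^3$ with $G=\rho^2F''+FF'F'''$, so $G=0$ and $G'\ge0$ at this point. But there \eqref{ode} gives $F''''>g'(F)F'-cF'''/r$ and $g(F)>F'''+cF''/r$, whence
\[
G'=(2p^2-3FF'')\,F'''+FF'F''''<P\,F'''+\frac cr\,F''\big(\rho^2-(n-1)\,p^2\big)\;.
\]
By \eqref{Prho}, $\rho^2\le(\frac{2n}3-1)\,p^2$. So $G'<0$, a contradiction.
\end{proof}

\begin{lemma}\label{Reflect}
Let a positive hump start at an admissible node $z$ and not escape. Then
\begin{equation}\label{R1}
r\,g(F)\ge m\,|F''|\quad\text{and}\quad r\,|F''|\ge r\,|Q|\ge m\,F'\quad\text{on }(z,r_M]\;.
\end{equation}
If $r_-$ is the last zero of $Q$ before $z$, then
\begin{equation}\label{R2}
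\int_{r_-}^zp^2\,|Q|\,dr\ge\frac76\,p(z)^3\;.
\end{equation}
\end{lemma}

\begin{proof}
Since $Q(r_0)>0>Q(z)$, we have $r_->r_0$. On $(r_-,r_M)$ we have $F'>0$ and $Q<0$, hence $F''<0$. Let $0<s\le\min(z-r_-,r_M-z)$. By concavity $|F(z-s)|\ge F(z+s)$, so $r^{1/2}|g(F)|$ is smaller at $z-s$ than at $z+s$. By \eqref{sys},
\[
|Q(z-s)|\ge|Q(z+s)|>0\;.
\]
In particular $z-r_->r_M-z$. It also follows that $|F''|=|Q|+\nu F'/r$ and $|S|=|Q|+cF'/r$ are larger at $z-s$ than at $z+s$.

Admissibility gives $r\,|g(F)|\ge m\,|S|$ at $z-s$. The same inequality thus holds at $z+s$, and $|S|\ge|F''|$. Next,
\[
\big(r^{1/2}Q+m\,r^{-1/2}F'\big)'=r^{-1/2}\big(r\,g(F)+m\,S\big)\ge0\quad\text{on }(z,r_M]\;,
\]
and the function which is differentiated is negative at $r_M$. This proves \eqref{R1}.

Since $\nu<m$, we obtain $|Q(z-s)|\ge|Q(z+s)|\ge\frac12|F''(z+s)|$. The comparison of the second derivatives gives $F'(z-s)\ge2p(z)-F'(z+s)$. Hence the integral in \eqref{R2} is at least $\frac12\int_0^{p(z)}(2p(z)-t)^2\,dt=\frac76\,p(z)^3$.
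\end{proof}

If a positive hump crosses with $Q(z^+)>0$, then $F''$ has a unique zero $r_I$ and $Q$ has a unique zero $r_Q$ in it, and $r_M<r_I<r_Q<z^+$.

\begin{lemma}\label{Concave}
Let a positive hump start at an admissible node $z$ and cross with $Q(z^+)>0$. Then
\begin{equation}\label{C1}
r\,F'''\ge\big(2c+\tfrac32\big)\,|F''|\quad\text{and}\quad m\,F\le2\,r\rho\quad\text{on }(z,r_I]\;.
\end{equation}
\end{lemma}

\begin{proof}
Let $M=F(r_M)$. On $[r_M,r_I]$, by \eqref{R1} at $r_M$ and \eqref{sys},
\[
r\,g(F)\ge r_M\,g(M)\ge m\,|Q(r_M)|\ge m\,|Q|=m\,\big(|F''|+\nu p/r\big)\;.
\]
This and \eqref{R1}, inserted in \eqref{ode}, give the first inequality.

The maximum of $p$ on $[r_M,z^+]$ is $p(r_I)=\rho(r_I)$. By Lemma~\ref{Basic}$(i)$,
\[
\frac{r_M\,M^{2-n}}m\ge M\,|Q(r_M)|=E(r_M)\ge\int_{r_M}^{z^+}F^{2-n}\,dr\ge\frac{M^{3-n}}{2\,\rho(r_I)}\;.
\]
As $\rho$ decreases, the function $\Theta=F/(r\rho)$ is at most $2/m<1$ on $[r_M,r_I]$. On $(z,r_M]$,
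\[
r\rho^2\,(\log\Theta)'=\frac{\rho F'}\Theta-\rho^2+rFF'''\ge\frac{\rho F'}\Theta-F'^2\;,
\]
which is nonnegative as long as $\Theta\le1$, because $F'\le\rho$. So the bound $\Theta\le2/m$ propagates to the left.
\end{proof}

We can now change coordinates. Consider a $C^1$ family of solutions of \eqref{ode}, and let $h$ be its derivative with respect to the parameter. Away from the nodes, $h$ solves
\[
\mathcal Lh:=h'''+\frac cr\,h''-\frac\nu{2r^2}\,h'-g'(F)\,h=0\;.
\]
By scaling, $h_1=\mu F-rF'$ solves the same equation, while
\[
\mathcal LF'=\frac c{r^2}\,\Gamma\;,\quad\text{where}\quad\Gamma=F''-\frac\sigma r\,F'\;,\quad\sigma=\frac\nu c\in(0,1)\;.
\]
The Wronskian $F'h_1'-F''h_1$ equals $P/n$. Where $P>0$ we may thus define $\alpha_1,\alpha_2,\alpha_3$ by
\[
(h,h',h'')=\alpha_1\,(F',F'',F''')+\alpha_2\,(h_1,h_1',h_1'')+(0,0,\alpha_3)\;.
\]
Differentiating, we find $\alpha_1'=-nh_1\alpha_3/P$, $\alpha_2'=nF'\alpha_3/P$, and $\alpha_3'+(P'/P+c/r)\,\alpha_3+\alpha_1\,\mathcal LF'=0$. Hence $X=r^cP\alpha_3$ and $Y=-c\,\alpha_1$ satisfy
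\begin{equation}\label{XY}
X'=r^{c-2}\,P\,\Gamma\;Y\;,\quad Y'=\frac{c\,(3F-nrF')}{r^cP^2}\;X\;.
\end{equation}

The singular term $g'(F)$ has disappeared, and $(X,Y)$ is continuous across the nodes. Indeed, the variations of $r$, $F'$ and $F''$ at a fixed level of $F$ are $-h/F'$, $h'-F''h/F'$ and $h''-F'''h/F'$. They are continuous by Proposition~\ref{IVP}. Moreover $FF'''$ tends to $0$ at a node, and
\[
\alpha_3=h''-\frac{F'''h}{F'}+\alpha_2\Big(\mu\,\frac{FF'''}{F'}-(\mu-2)\,F''\Big)\;.
\]
If $\dot z$, $\dot p$, $\dot q$ are the variations of the position of a node and of the numbers $p$, $q$ at this node, we obtain
\begin{equation}\label{XYnode}
X(z)=-\,\sgn\big(F'(z)\big)\,(3-n)\,z^c\,p^{2+\theta}\,\dot q\;,\quad Y(z)=c\,\Big(\dot z-\frac{z\,\dot p}{(\mu-1)\,p}\Big)\;.
\end{equation}

For any solution of \eqref{XY}, the quotient $y=r^{2-c}X/Y$ solves the Riccati equation
\begin{equation}\label{Ric}
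y'=\mathcal R(r,y):=P\,\Gamma-\frac{c-2}r\,y-\frac{c\,(3F-nrF')}{r^2P^2}\,y^2\;,
\end{equation}
which is invariant under $(F,y)\mapsto(-F,-y)$. At a node $z$ we define
\[
\mathcal K(z)=\big\{\,y\in\R\,:\,0\le y/F'(z)^3\le5-n\,\big\}\;.
\]
This interval corresponds to a cone in the $(X,Y)$ plane. The next lemma says that the cone is invariant backwards in $r$.

\begin{lemma}[\rm Cone Lemma]\label{Cone}
Let a hump start at an admissible node $z$ and cross at $z^+$, with $F'Q<0$ at $z^+$. Assume either that $y(z^+)=0$, or that $y(z^+)\in\mathcal K(z^+)$ and the next hump does not escape. Then the solution of \eqref{Ric} exists on $[z,z^+]$ and $y(z)\in\mathcal K(z)$. The corresponding solutions of \eqref{XY} satisfy $Y'/Y\le20\,c/r$ on $[z,z^+]$.
\end{lemma}

\begin{proof}
We take the hump positive and integrate from $z^+$ to the left. The bounds below exclude blow-up.

\medskip\noindent\emph{Step 1: upper bound.} On $[r_I,z^+]$ we have $\mathcal R(r,0)=P\,\Gamma>0$, so $y\le0$. On $[z,r_I]$ we set
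\[
L=\frac{5-n}2\;,\quad x=\frac{F'}\rho\in[-1,1]\;,\quad\Theta=\frac F{r\rho}\;,\quad\Lambda=\frac{L\,\rho^4}{P^2}\;.
\]
By \eqref{Prho}, $P/\rho^2=\frac32+(\frac32-n)\,x^2\in[1,L]$. Moreover
\[
\tfrac12\le\Lambda\le1+\tfrac12\,|x|\;.
\]
Indeed, $\Lambda\ge1/L$, and $\Lambda\le8/9$ if $n\le3/2$. If $n>3/2$, then $\Lambda$ is a convex function of $x$, at most $1$ for $x=0$ and at most $3/2$ for $|x|=1$.

The function $\bar y=L\rho^2(\rho+F')$ vanishes at $r_I$ and equals $(5-n)F'^3$ at $z$. To obtain $y\le\bar y$, it is enough to show that $\bar y'\le\mathcal R(r,\bar y)$. We have
\[
\bar y'=-L\rho^2\,|F''|-L\rho\,(3+2x)\,FF'''\;,\quad2F\,|F''|=\rho^2\,(1-x^2)\;.
\]
Using $P\le L\rho^2$, $\sigma<1$ and the first inequality in \eqref{C1}, we get $r\,(\bar y'-\mathcal R(r,\bar y))\le J\,\bar y$, where
\[
J=\frac{\max(x,0)}{1+x}+c-2+c\,\Lambda\,(1+x)\,(3\Theta-nx)-\big(c+\tfrac34\big)(3+2x)(1-x)\;.
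\]
Notice that $9c/m<c+\frac72$, because $(c+\frac72)(c+\frac32)-9c=(c-2)^2+\frac54$.

Let $x\le0$. Then $3\Lambda\Theta\le9/m$ by \eqref{C1}, and $-nx\Lambda\le-3x\le1-2x$. Since $(3+2x)(1-x)=2+(1+x)(1-2x)$, we find that
\[
J\le\frac{9c}m-c-\frac72<0\;.
\]
Let $x\ge0$. By \eqref{R1}, $2m\,\Theta\,x\le1-x^2$. With $m\,\Theta\le2$ this gives $m\,\Theta\,(1+x)\le(1-x)(3+x)$, and therefore $3\Lambda\Theta\,(1+x)\le9\,(1-x^2)/m$. As $n\Lambda\ge1/2$,
\begin{align*}
J&\le\frac{9c}m\,(1-x^2)-\frac32-(1-x)\Big[c\,\big(2+\tfrac32x\big)+\tfrac34\,(3+2x)\Big]\\
&\le(1-x^2)\Big(\frac{9c}m-\frac74\,c-\frac{27}8\Big)\le0\;,
\end{align*}
where we used $c\ge3/4$. Hence $y\le\bar y$ on $[z,r_I]$.

\medskip\noindent\emph{Step 2: a differential inequality.} On $[r_M,z^+]$ set $D=-y-pP$. We use $P'=(3-2n)F'F''-3FF'''$, equation \eqref{ode}, and $3FF''=(3-n)p^2-P$ to compute
\begin{align*}
-D'={}&-(3-2n)\,p^2F''-3pF^{2-n}+\frac{c\,(3-n)\,p^3-(2-\sigma)\,pP+(c-2)\,D}r\\
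&+\frac{3\nu Fp^2}{2r^2}-\frac cr\Big(np+\frac{3F}r\Big)\Big(p+\frac DP\Big)^2\;.
\end{align*}
Where $D\ge0$, since $F''=Q+\nu p/r$, this gives
\[
-D'\le-(3-2n)\,p^2Q-3pF^{2-n}+\frac pr\Big[\big(\tfrac32-n\big)p^2-(2-\sigma)P\Big]+\frac Dr\Big[c-2-\frac{2cn\,p^2}P\Big]\;.
\]
The first bracket is negative by \eqref{Prho}. The second one is negative where $F''\ge0$, because $P\le2p^2$ there. Hence
\begin{equation}\label{D}
-D'\le-(3-2n)\,p^2Q-3p\,F^{2-n}
\end{equation}
wherever $D=0$, and also at the points of $[r_I,z^+]$ where $D>0$.

\medskip\noindent\emph{Step 3: $D(r_Q)\le0$.} By \eqref{D}, $D$ is bounded above on $[r_Q,z^+]$. Assume that $D(r_Q)>0$. Let $r_1$ be the first zero of $D$ after $r_Q$, or $r_1=z^+$ if there is none. On $[r_Q,z^+]$ we have $(FpQ)'\le pF^{2-n}-p^2Q$, so $\int_{r_Q}^{r_1}pF^{2-n}\ge\int_{r_Q}^{r_1}p^2Q$. By \eqref{D},
\[
0<D(r_Q)\le D(r_1)-(6-2n)\int_{r_Q}^{r_1}p^2Q\,dr\;.
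\]
Thus $r_1=z^+$ and $y(z^+)\ne0$, so the next hump does not escape. But $D(z^+)\le2p(z^+)^3$, while the integral is at least $\frac76\,p(z^+)^3$ by \eqref{R2}, applied to $-F$ at $z^+$. This is a contradiction.

\medskip\noindent\emph{Step 4: lower bound.} On $[r_M,r_Q]$ we have $(pQ)'=S\,|Q|+p\,g(F)$. Where $S>0$, we have $|Q|<cp/r$ and, by Lemma~\ref{Shape}, $S<r\,g(F)/m$. So $S\,|Q|\le p\,g(F)$ in all cases. Integration up to $r_Q$ gives $(2-n)\,p\,|Q|\le2F^{2-n}$. As $3-2n\le2-n$, the right hand side of \eqref{D} is nonpositive. Hence $D\le0$ on $[r_M,r_Q]$, and $y(r_M)\ge0$. On $[z,r_M]$ we have $\mathcal R(r,0)=P\,\Gamma<0$, so $y\ge0$ there. With Step~1, this proves that $y(z)\in\mathcal K(z)$.

\medskip Finally, $Y'/Y=c\,(3F/r-nF')\,y/(rP^2)$ is nonpositive on $[r_I,z^+]$. On $[z,r_I]$ we have $|3F/r-nF'|\le5\rho$, $|y|\le4\rho^3$ and $P\ge\rho^2$, which gives the last assertion.
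\end{proof}

\begin{prop}\label{Mono}
Assume that $F_\lambda$ has at least $k\ge1$ nodes, with $F'Q<0$ at $z_k$, and let $(X,Y)$ correspond to $h=-\partial_\lambda F_\lambda$. Assume either that $y_k=0$, or that $y_k\in\mathcal K(z_k)$ and the hump starting at $z_k$ does not escape. Then
\begin{equation}\label{trans}
X(z_k)-z_k^{c-2}\,y_k\,Y(z_k)\ge X(z_1)\,(z_1/z_k)^{20c}>0\;.
\end{equation}
In particular
\begin{equation}\label{dq}
(-1)^k\,\frac{dq_k}{d\lambda}\ge\frac{X(z_1)\,(z_1/z_k)^{20c}}{(3-n)\,z_k^c\,p_k^{2+\theta}}>0\;.
\end{equation}
\end{prop}

\begin{proof}
We begin with the first hump. Write $[h]=(h,h',h''-h'/(2r))$, with components numbered $0,1,2$, and let $W_{ij}=[h_1]_i[h]_j-[h_1]_j[h]_i$. From $\mathcal Lh=\mathcal Lh_1=0$ we get
\[
(r^{-1/2}W_{01})'=r^{-1/2}W_{02}\;,\quad(r^{\nu+1}W_{02})'=r^{\nu+1}W_{12}\;,\quad(r^cW_{12})'=-r^cg'(F)\,W_{01}\;.
\]
By \eqref{origin} and \eqref{SZ}, as $r\to0$ we have $r^{-1/2}W_{01}\to\mu/c$ and $W_{02},W_{12}\to0$. Since $g'<0$, the three functions are positive on $(0,z_1)$ and $W_{01}$ increases. Hence $Y=cn\,W_{01}/P>0$ on $(0,z_1]$. Next,
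\begin{align*}
\frac{rP\alpha_3}n&=\det\big(r[F']+[h_1],[h_1],[h]\big)\\
&=\mu F\,W_{12}+(\mu-1)\,p\,W_{02}+\Big((\mu-2)\,S+\frac p{2r}\Big)W_{01}\;.
\end{align*}
On $(0,r_I]$ we have $0<S\le p/(2r)$, and $\mu-2>-1$, so $X>0$. On $[r_I,z_1]$ we have $\Gamma>0$, so $X$ increases by \eqref{XY}. Thus $X(z_1)>0$ and $Y(z_1)>0$.

Let $(\tilde X,\tilde Y)$ be the solution of \eqref{XY} which equals $(z_k^{c-2}y_k,1)$ at $z_k$. All nodes of $F_\lambda$ are admissible by Lemma~\ref{Shape}, and $F'Q<0$ at $z_1,\dots,z_{k-1}$ by Lemma~\ref{Tri}. We may therefore apply the Cone Lemma to each hump between $z_k$ and $z_1$. As $F'(z_1)<0$, we obtain $\tilde X(z_1)\le0$ and $\tilde Y(z_1)\ge(z_1/z_k)^{20c}$. The function $X\tilde Y-\tilde XY$ is constant, which gives \eqref{trans}. Taking $y_k=0$ and using \eqref{XYnode}, we get \eqref{dq}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
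\section{Existence and uniqueness result}\label{S:Main}

We are in a position to classify the profiles.

\begin{thm}\label{Main}
Let $N\ge1$ and let $n_h$ be the exponent of Theorem~\ref{Cycle}.
\begin{itemize}
\item[$(i)$] If $0<n<n_h$, then for each $k\in\{0,1,2,\dots\}\cup\{\infty\}$ there is exactly one profile $U_k$ with $k$ nodes. The corresponding parameters in \eqref{ivp} satisfy
\[
0<\lambda_0<\lambda_2<\lambda_4<\cdots<\lambda_\infty<\cdots<\lambda_3<\lambda_1\;,\quad\lim_{k\to\infty}\lambda_k=\lambda_\infty\;,
\]
and the behaviour of $U_\infty$ at its interface is given by \eqref{asym}.
\item[$(ii)$] If $n_h\le n<2$, the only profile is the nonnegative one.
\end{itemize}
\end{thm}

Let $B_k$ be the set of the $\lambda\in\R$ such that $F_\lambda$ has at least $k$ nodes. Let $A_k$ and $I_k$ be the subsets of $B_k$ on which the hump starting at $z_k$ escapes or touches down, respectively, with $z_0=0$. By Lemma~\ref{Tri}, $A_k$ and $B_k$ are open and
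\[
B_k=A_k\cup I_k\cup B_{k+1}
\]
is a disjoint union. Profiles with $k<\infty$ nodes correspond to the points of $I_k$.

\begin{lemma}\label{OneSide}
Let $k\ge1$ and $\lambda_*\in I_k$. For $\lambda$ close to $\lambda_*$, we have $\lambda\in B_{k+1}$ if and only if $(-1)^k(\lambda-\lambda_*)>0$. Consequently, if $B_k$ is an interval, then $I_k$ has at most one point.
\end{lemma}

\begin{proof}
Let $R$ be the point of touchdown of $F_*=F_{\lambda_*}$. Its last hump has the sign $(-1)^k$.

\medskip\noindent\emph{Case $n\le1$.} Let $k$ be even, the odd case being symmetric. Fix $r_1$ in the decreasing part of the last hump. For $\lambda$ close to $\lambda_*$, the function $F_\lambda$ has $k$ nodes in $(0,r_1)$, and $F_\lambda'(r_1)<0<F_\lambda(r_1)$. We apply Lemma~\ref{Basic}$(ii)$ after $r_1$. If $\lambda>\lambda_*$, then $F_\lambda\le F_*-\kappa$ and $F_\lambda'\le F_*'-\kappa$, so the hump crosses before $R$. If $\lambda<\lambda_*$, then $F_\lambda$ is positive on $[r_1,R]$ and $F_\lambda'(R)>0$, so the hump escapes.

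\medskip\noindent\emph{Case $n>1$.} Let $\mathbf d(\lambda)=(z_k,F_\lambda'(z_k),F_\lambda''(z_k))$, and let $\mathcal B\subset\R^3$ be a small open ball centred at $\mathbf d_*=\mathbf d(\lambda_*)$. Each point of $\mathcal B$ defines a solution of \eqref{ode} with an admissible node. Let $\mathcal C\subset\mathcal B$ be the open set on which the hump starting at this node crosses, and let $\hat q:\mathcal C\to\R$ be the value of $q$ at the end of the hump. At the points of $\mathcal B\cap\partial\mathcal C$ the hump touches down. By Lemma~\ref{Near},
\begin{equation}\label{bdry}
\hat q<q^*\quad\text{on }\mathcal C\;,\qquad\hat q\to q^*\quad\text{at }\mathcal B\cap\partial\mathcal C\;,
\end{equation}
and $F'Q<0$ at the end of the hump if $\mathcal B$ is small.

\medskip\noindent\emph{Claim 1: $\mathbf d_*$ belongs to the closure of $\mathcal C$.} Take the hump positive, fix $r_1<R$ in it with $Q(r_1)>0$, and decrease $F''(r_1)$ slightly. After $r_1$, as functions of $t=-F$, the quantities $r$, $\hat Q=r^{1/2}Q$ and $b=-r^{2\nu}F'^2$ satisfy
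\[
\frac{dr}{dt}=\frac{r^\nu}{\sqrt{-b}}\;,\quad\frac{d\hat Q}{dt}=\frac{r^c\,g(-t)}{\sqrt{-b}}\;,\quad\frac{db}{dt}=2\,r^{2\nu-1/2}\,\hat Q\;.
\]
For $\hat Q>0$ the right hand sides are nondecreasing in all three unknowns. So the unperturbed $b$ exceeds the perturbed one by an increasing amount, and the perturbed hump crosses. Continuing this solution backwards gives a point of $\mathcal C$ close to $\mathbf d_*$.

\medskip\noindent\emph{Claim 2: if $\mathcal B$ is small, the derivative of $\hat q$ is negative on $\mathcal C$ along all vectors in a fixed neighbourhood of $(-1)^k\mathbf d'(\lambda_*)$.} Take a point of $\mathcal C$, with node $z$, and a tangent vector, to which \eqref{XYnode} associates $(X,Y)$. We apply the Cone Lemma to the solution $(\tilde X,\tilde Y)$ which equals $(0,1)$ at $z^+$. It gives
\[
X(z^+)=\tilde Y(z)\,\big(X(z)-z^{c-2}\,y\,Y(z)\big)\;,\quad\text{with }\tilde Y(z)>0\text{ and }y\in\mathcal K(z)\;.
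\]
At $\mathbf d_*$ and for the vector $-\mathbf d'(\lambda_*)$, the last factor is positive for all $y$ in the compact interval $\mathcal K(z_k)$, by \eqref{trans}. By continuity it is positive for nearby points and vectors. By \eqref{XYnode} at $z^+$, the derivative of $(-1)^k\hat q$ along such vectors is positive, which is the claim.

\medskip By \eqref{bdry} and Claim 2, a segment in $\mathcal B$ which starts in $\mathcal C$, with a direction close to that of $(-1)^k\mathbf d'(\lambda_*)$, is contained in $\mathcal C$. If $(-1)^k(\lambda-\lambda_*)$ is small and positive, Claim~1 provides such a segment ending at $\mathbf d(\lambda)$, so $\lambda\in B_{k+1}$. If it is small and negative, then $\mathbf d(\lambda)\notin\mathcal C$, because otherwise the segment from $\mathbf d(\lambda)$ to $\mathbf d_*$ would give $\mathbf d_*\in\mathcal C$.

\medskip Finally, assume that $B_k$ is an interval containing two points $\lambda'<\lambda''$ of $I_k$, with $k$ even for instance. The component of $B_{k+1}$ which starts at $\lambda'$ ends at a point of $I_k\cap(\lambda',\lambda'']$. This point has $B_{k+1}$ on its left, a contradiction.
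\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
We have $0\in A_0$. The function $F_\lambda(\lambda^{-2/3}s)$ solves \eqref{ode} and \eqref{ivp} with $\lambda$ replaced by $1$ and $g$ replaced by $\lambda^{-2}g$. As $\lambda\to\infty$, it converges to $1-\frac2{3c}s^{3/2}$, for which $Q<0$. Hence all large $\lambda$ belong to $A_1$. By \cite{BPW,FB}, $I_0$ consists of one point $\lambda_0$. By connectedness, $\lambda_0>0$ and $B_1=(\lambda_0,\infty)$.

\medskip\noindent\emph{Finitely many nodes, $n<n_h$.} By Lemmas~\ref{Near} and~\ref{Jump}, the points of $B_{k+1}$ which are close to a point of $I_k$ belong to $A_{k+2}$. Set $\lambda_{-1}=\infty$. We show by induction on $k\ge1$ that $B_k$ is the open interval with endpoints $\lambda_{k-2}$ and $\lambda_{k-1}$, that its points near $\lambda_{k-2}$ lie in $A_k$, and that its points near $\lambda_{k-1}$ lie in $A_{k+1}$.

This holds for $k=1$. If it holds for $k$, the interval $B_k$ meets the disjoint open sets $A_k$ and $B_{k+1}$, so $I_k\ne\emptyset$. By Lemma~\ref{OneSide}, $I_k$ consists of one point $\lambda_k$. Then $B_{k+1}$ is the open interval with endpoints $\lambda_{k-1}$ and $\lambda_k$, and the assertion holds for $k+1$.

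\medskip\noindent\emph{Infinitely many nodes, $n<n_h$.} It follows that $\lambda_{2k}$ increases, that $\lambda_{2k+1}$ decreases, and that
\[
I_\infty:=\bigcap_kB_k=[\lambda_-,\lambda_+]\;,\quad\lambda_-=\lim\lambda_{2k}\le\lambda_+=\lim\lambda_{2k+1}\;.
\]
By Proposition~\ref{Support}, profiles with infinitely many nodes correspond to the points of $I_\infty$, and they satisfy \eqref{asym}. Assume that $\lambda_-<\lambda_+$.

Let $n>1$. For each $\lambda\in I_\infty$, the sequence $z_k$ is bounded and $p_k\to0$. By \eqref{dq}, the positive functions $(-1)^kdq_k/d\lambda$ tend to $\infty$ pointwise on $I_\infty$. Fatou's lemma gives $|q_k(\lambda_+)-q_k(\lambda_-)|\to\infty$, whereas both terms tend to $\bar q$.

Let $n\le1$. Call $F$ and $\tilde F$ the two solutions $F_{\lambda_\pm}$, in such a way that their interfaces satisfy $R\le\tilde R$. The function $Q$ associated with $F$ has zeros arbitrarily close to $R$, at which $F$ and $F'$ are arbitrarily small. By Lemma~\ref{Basic}$(ii)$, the functions $\tilde F$, $\tilde F'$ and $\tilde Q$ have the same sign at such a point, so a hump of $\tilde F$ escapes.

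In both cases we reach a contradiction. Hence $\lambda_-=\lambda_+=:\lambda_\infty$, and $(i)$ is proved.

\medskip\noindent\emph{The case $n\ge n_h$.} Now $q^*\le q_*$ by \eqref{sign}. Assume that $I_1\ne\emptyset$. By Lemma~\ref{OneSide}, $I_1=\{\lambda_1\}$ and $B_2=(\lambda_0,\lambda_1)$. Let $\lambda\downarrow\lambda_0$. By Lemma~\ref{Near}, $q_1\to q^*$ and $\varepsilon_1\to0$. If $q^*<q_*$, the second hump escapes by Lemma~\ref{Return}$(ii)$, which contradicts $\lambda\in B_2$. If $q^*=q_*$, the rescaled second humps converge to a hump which touches down. Lemma~\ref{Near} then shows that $q_2\to q^*$ and that $F'Q<0$ at $z_2$. By \eqref{dq}, $q_2$ increases with $\lambda$ near $\lambda_0$, so $q_2>q^*$. This contradicts Lemma~\ref{Near}$(i)$. Hence $I_1=\emptyset$, and $B_1=A_1$ by connectedness, which proves $(ii)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
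\section{Qualitative properties of the profiles}\label{S:Qual}

The flux in \eqref{prof}, extended by $0$ where $U=0$, is continuous. Each profile therefore gives a solution of \eqref{TFE} in the sense of distributions, with zero contact angle, whose initial trace is $(\int U)\,\delta_0$. For $n<3/2$, the proof of Proposition~\ref{Support} shows that $U_\infty\in C^2(\R^N)$, while $\Delta U_k$ does not tend to $0$ at the interface when $k$ is finite, by Lemma~\ref{Tri}. Thus $U_\infty$ is the profile of maximal regularity sought in \cite{EGK}.

In dimensions one and two we can also determine the sign of the mass.

\begin{prop}\label{Mass}
If $N\le2$ and $1\le n<n_h$, then $\int_{\R^N}U_k\,d\xi>0$ for all $k\le\infty$. Hence, for each $k$, every positive Dirac mass at the origin is the initial trace of exactly one source-type solution given by a rescaled profile with $k$ nodes.
\end{prop}

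\begin{proof}
We use the variable $V=r^c/c$, which is proportional to $|\xi|^N$. With $b=r^\nu F'$ and $\hat Q=r^{1/2}Q$,
\[
\frac{dF}{dV}=r^{1/2-2\nu}\,b\;,\quad\frac{db}{dV}=\hat Q\;,\quad\frac{d\hat Q}{dV}=r^{3/2-c}\,g(F)\;.
\]
The first weight is nonincreasing, and the second is nondecreasing because $N\le2$. It is enough to show that $\int|F|\,dV$ strictly decreases from each hump to the next.

Let a positive hump start at a node $V_0$ and have its maximum $M$ at $V_0+d$, where $\hat Q=-A$ and $d\hat Q/dV=\gamma$. Where $\hat Q<0<b$, the function $F$ is concave in $V$. As in Lemma~\ref{Reflect}, it follows that $|F(V_0-s)|\ge F(V_0+s)$ and $\hat Q(V_0-s)\le\hat Q(V_0+s)$ for $0\le s\le d$.

To the right of the maximum we have $b(V_0+d+s)\ge-As+\gamma s^2/2$, so the hump ends within a distance $2A/\gamma$. To the left of $V_0-d$, as long as $b>0$, we have $|F|>M$ and $|d\hat Q/dV|\le\gamma$, hence $b(V_0-d-s)>As-\gamma s^2/2$. So $|F|>M$ on an interval of length $2A/\gamma$ to the left of $V_0-d$, and the previous hump has the larger integral. The last assertion follows by scaling.
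\end{proof}

We do not determine the sign of the mass for the other values of $N$ and $n$. Our results concern self-similar solutions only: whether $U_\infty$ attracts other solutions of \eqref{TFE}, or is selected by a regularization of the equation, is not addressed here.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix\section{}\label{S:App}

We collect here the facts on the initial value problem that were used above.

\begin{prop}\label{IVP}
Let $f$ solve \eqref{resc} on a compact interval on which $1+\varepsilon s>0$ and $(f,f')\ne(0,0)$.
\begin{itemize}
\item[$(i)$] The solution is determined by its data at any point. It depends continuously, in $C^2$, on these data and on $\varepsilon$, $\omega$ and $n\in(0,2)$.
\item[$(ii)$] Assume that the data are prescribed at a node, or at a point where $f\ne0$. Then $(f,f',f'')$ is a smooth function of the data and of the parameters at the points where $f\ne0$. Near a node the same holds for $(s,f',f'')$ at a fixed level of $f$, and the derivatives are continuous with respect to the level.
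\end{itemize}
The same properties hold for \eqref{ode} and \eqref{ivp} on compact subsets of $r>0$, also when $g$ is multiplied by a parameter $\omega$.
\end{prop}

\begin{proof}
Away from the zeros of $f$ the equation is smooth. Near a simple zero we take $\eta=f$ as the independent variable, and obtain
\[
\frac{ds}{d\eta}=\frac1{f'}\;,\quad\frac{df'}{d\eta}=\frac{f''}{f'}\;,\quad\frac{df''}{d\eta}=\frac{\omega\,g(\eta)}{f'}-\frac{c\,\varepsilon\,f''}{(1+\varepsilon s)\,f'}+\frac{\nu\,\varepsilon^2}{2(1+\varepsilon s)^2}\;.
\]
The right hand sides are smooth in the unknowns and in the parameters. Since $n<2$, they and their derivatives are locally bounded by integrable functions of $\eta$. The contraction principle with parameters gives the result.

Near the origin, \eqref{ode} and \eqref{ivp} are equivalent to $F=1+\int_0^rF'$ with
\begin{equation}\label{origin}
F'(r)=-\frac\lambda c\,r^{1/2}+\omega\,r^{-\nu}\int_0^rs^{\nu-1/2}\int_0^st^{1/2}\,g\big(F(t)\big)\,dt\,ds\;,
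\end{equation}
where $\omega=1$ for \eqref{ode} itself. As $g$ is smooth near $1$, this defines a contraction in a neighbourhood of $1$ in $C([0,\delta])$, for $\delta$ small, which depends smoothly on $\lambda$ and $\omega$.
\end{proof}

\end{document}
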